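\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\mcp}{\textsc{Maximum Coverage}\xspace}

\title{Low-Dimensional Coverage Without $\eps$-Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Badanidiyuru, Kleinberg, and Lee that
maximum coverage has a fixed-parameter approximation scheme on set systems of
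bounded VC-dimension. On an input of size $n$ and VC-dimension $d$, our
deterministic algorithm finds $k$ sets that cover at least $1-\eps$ times the
optimum, in time $(2kd/\eps)^{O(kd/\eps)}\cdot n$.

The earlier proofs construct $\eps$-approximations for the system of $k$-fold
unions and guess how an optimal solution meets them. Our algorithm only picks
largest sets, discards the sets that they can replace, and branches. Its
approximation guarantee is a counting argument valid for every set system. The
only outside result in the proof is the Sauer--Shelah lemma, which is used to
bound the branching.
\end{abstract}

\section{Introduction}

In the \mcp problem one is given a family $\cR$ of subsets of a finite set $U$
and an integer $k\ge1$, and must choose $k$ members of $\cR$ whose union is as
large as possible. The greedy algorithm attains a $1-\frac1e$ fraction of the
optimum~\cite{NWF}. No better constant is achievable in polynomial time unless
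$\mathrm{P}=\mathrm{NP}$~\cite{Feige}, and under Gap-ETH it does not help to
allow an extra factor in the running time that depends arbitrarily on
$k$~\cite{CGKLL}.

Many natural set systems, such as those defined by halfspaces or boxes in a
fixed dimension, have small VC-dimension. Badanidiyuru, Kleinberg, and
Lee~\cite{BKL} proved that the barrier disappears for such systems: in
VC-dimension $d$, a $(1-\eps)$-approximation can be computed deterministically
in time $\exp(\tilde O(k^2d\eps^{-5}))\cdot\poly(n)$, where $n$ is the input
size.\footnote{The notation $\tilde O$ suppresses factors polylogarithmic in
$k$, $d$ and $1/\eps$.} Two recent papers lower the exponent to
$\tilde O(kd/\eps)$, and one of them also shortens the proof~\cite{BCM,KSSU}.
All three rely on $\eps$-approximations: small samples that estimate the
coverage of every union of $k$ sets at once, and that the algorithm has to
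construct.

Does the theorem need this machinery? We show that it does not. The complete
argument, including the algorithm and its running time, is
Section~\ref{sec:scheme}.

\subsection{Our contributions}

Our contribution is an elementary proof of the approximation scheme
of~\cite{BKL}, with running time $(2kd/\eps)^{O(kd/\eps)}\cdot n$
(Theorem~\ref{thm:main}). The exponent $\tilde O(kd/\eps)$ matches that
of~\cite{BCM,KSSU}. The dependence on $n$ is linear, whereas the bound
in~\cite{BKL} is quadratic unless the input comes with a subsystem oracle. The
algorithm is deterministic and does not need to know $d$.

The proof has three steps. First, given the set $V$ of elements covered so far,
we form a \emph{shortlist} by repeatedly taking a largest remaining set $R$ and
discarding every set $S$ that contains nearly all of $R\cap V$. Since
$|R|\ge|S|$, the elements lost in replacing $S$ by $R$ are paid for, up to a
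small error, by elements of $R$ outside $V$. Second, any two shortlisted sets
differ on a noticeable fraction of $V$, so the shortlist is short. Third, we
replace the $k$ optimal sets by shortlisted ones, enlarging $V$ as we go, and
repeat this $\lceil 2/\eps\rceil$ times. The payments are then all disjoint. An
element received in payment is a real gain unless the optimum already covers it,
and that happens at most once for each element of the optimum. So one of the
repetitions loses very little.

This removes three ingredients that the earlier proofs share: the existence and
deterministic construction of $\eps$-approximations, the set system of $k$-fold
unions, and an auxiliary coverage problem with $k$ separate families. The
reason is that we never estimate the size of a set. A random sample does appear,
but only in the analysis, and only to tell apart the members of one fixed list.
For this a union bound over pairs is enough, and there is nothing to
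derandomize.

\subsection{Related work}

The scheme of Badanidiyuru, Kleinberg, and Lee~\cite{BKL} first treats instances
whose optimum is a constant fraction of $U$, using the $\eps$-approximation
algorithm of Chazelle and Matou\v{s}ek~\cite{CM}. It reduces the general case to
this one through a sequence of phases. Each phase computes an
$\eps$-approximation of the elements covered so far, guesses the traces of the
optimal sets on it, and runs a greedy algorithm constrained by those guesses. We
owe two ideas to that paper: working in phases of $k$ sets that imitate the
optimum on the covered elements, and charging a poor phase to the elements of the
optimum that it newly covers. We do not revisit its other results, on hardness
and on the greedy algorithm.

The simplest earlier proof that we know of is the two-page argument of Bhore,
Chan, and Manurangsi~\cite[Section~4]{BCM}. Their algorithm recurses on $k$
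families of sets. At each level it computes an $\eps$-approximation for the
system of $k$-fold unions and guesses how each optimal set meets it, and the
required facts about such approximations are quoted from the literature. Kundu,
Saha, Saurabh, and Upasana~\cite{KSSU} reach the same exponent
$\tilde O(kd/\eps)$, also with weights, by keeping the scheme of~\cite{BKL} and
enumerating only those traces that actually occur. They also give a scheme that
avoids $\eps$-approximations for the smaller class of systems of bounded
semi-ladder index.

Preferring large sets is a familiar device when every element lies in few sets;
see Marx~\cite{Marx}, Skowron and Faliszewski~\cite{SF}, and
Manurangsi~\cite{Man}. Our shortlist combines this preference with the standard
greedy construction of a packing. The bound on its length
(Lemma~\ref{lem:short}) is Dudley's packing bound~\cite{Dudley}, later sharpened
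by Haussler~\cite{Haussler}. We include Dudley's sampling argument in full.

\section{Preliminaries}

The input lists the elements of every set in $\cR$, and its size is
$n=\sum_{R\in\cR}|R|\ge1$. Elements that lie in no set play no role, so we take
$U\subseteq\{1,\dots,n\}$. A \emph{solution} is a $k$-tuple of members of $\cR$,
and $\opt$ is the largest size of the union of a solution. We allow repetitions,
since exchanging a repeated set for an unused one cannot shrink the union.

The \emph{trace} of a set $R$ on $A\subseteq U$ is $R\cap A$. The
\emph{VC-dimension} of $\cR$ is the largest size of a set $A$ on which the
members of $\cR$ have all $2^{|A|}$ possible traces. Throughout, $d\ge1$ is an
integer upper bound on the VC-dimension. The Sauer--Shelah
lemma~\cite{Sauer,Shelah} states that, for every $A\subseteq U$, the members of
$\cR$ have at most $\sum_{i=0}^d\binom{|A|}{i}\le(|A|+1)^d$ distinct traces on
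$A$.

\section{A fixed-parameter approximation scheme}\label{sec:scheme}

Fix $\eps\in(0,1)$, and put $p=\lceil 2/\eps\rceil$ and $t=kp^2$. The algorithm
has one subroutine.

\begin{definition}\label{def:list}
The \emph{shortlist} $\cL(V)$ of a set $V\subseteq U$ is built in rounds,
starting from the whole family $\cR$. As long as any set remains, put a largest
remaining set $R$ on the shortlist, breaking ties by input order, and discard
every remaining set $S$ such that
\begin{equation}\label{eq:test}
|(R\setminus S)\cap V|\le |V|/t .
\end{equation}
We call $R$ the \emph{substitute} of each set discarded in this round.
\end{definition}

The set $R$ is itself discarded, so the process ends and every member of $\cR$
has a substitute.

\begin{lemma}\label{lem:sub}
If $R$ is the substitute of $S$ in $\cL(V)$, then
$|S\setminus R|\le|R\setminus V|+|V|/t$.
\end{lemma}

\begin{proof}
The set $S$ still remained when $R$ was chosen, so $|S|\le|R|$, or equivalently
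$|S\setminus R|\le|R\setminus S|$. At most $|R\setminus V|$ elements of
$R\setminus S$ lie outside $V$, and by~\eqref{eq:test} at most $|V|/t$ lie
inside.
\end{proof}

The next lemma is the only place where the VC-dimension enters.

\begin{lemma}\label{lem:short}
Every shortlist has at most $N=(s+1)^d$ members, where $s=(2dt)^2$.
\end{lemma}

\begin{proof}
Suppose that $\cL(V)$ contains $N+1$ sets. Any two of them differ on more than
$|V|/t$ elements of $V$, because the later one was not discarded by the earlier
one. In particular $V\neq\emptyset$. Let $A$ consist of $s$ independent uniform
draws from $V$. A given pair of the sets has equal traces on $A$ with
probability at most $(1-1/t)^s\le e^{-s/t}=e^{-2d\sqrt s}$. But some pair always
has equal traces, since the Sauer--Shelah lemma allows only $N$ traces on $A$.
The union bound gives
\[
1\le\binom{N+1}{2}e^{-2d\sqrt s}\le N^2e^{-2d\sqrt s}
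 =\left(\frac{s+1}{e^{\sqrt s}}\right)^{2d},
\]
which is impossible because $1+x^2<e^x$ for all $x>0$.
\end{proof}

We first describe the algorithm non-deterministically. It starts with
$V=\emptyset$ and runs for $p$ phases of $k$ steps each. A step is the
following.
\begin{quote}
\emph{Choose a set $R\in\cL(V)$, and replace $V$ by $V\cup R$.}
\end{quote}
The set $V$ carries over from one phase to the next. The $k$ sets chosen in a
phase form a solution, called the \emph{candidate} of that phase. The
deterministic algorithm tries every execution and returns the best candidate
that it sees.

\begin{theorem}\label{thm:main}
On every instance of \mcp, the deterministic algorithm returns $k$ sets whose
union has at least $(1-\eps)\opt$ elements. If the VC-dimension is at most $d$,
it runs in time $(2kd/\eps)^{O(kd/\eps)}\cdot n$.
\end{theorem}

\begin{proof}
Let $S_1,\dots,S_k$ be an optimal solution, with union $\bS$. Follow the
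execution that, in step $i$ of every phase, chooses the substitute of $S_i$ in
the current shortlist. The set $V$ is always covered by the $p$ candidates of
this execution, so $|V|\le p\cdot\opt$ and $|V|/t\le\opt/(kp)$.

Fix a phase, and let $R_1,\dots,R_k$ be its candidate, with union $\bR$. Let
$D_i$ be the set of elements that enter $V$ in step $i$, and let
$D\subseteq\bR$ be the union of the disjoint sets $D_1,\dots,D_k$. By
Lemma~\ref{lem:sub},
\[
|\bS\setminus\bR|\le\sum_{i=1}^k|S_i\setminus R_i|
 \le\sum_{i=1}^k\left(|D_i|+\frac{\opt}{kp}\right)=|D|+\frac{\opt}{p}.
\]
Since $|\bR\setminus\bS|\ge|D\setminus\bS|$, it follows that
\[
\opt-|\bR|=|\bS\setminus\bR|-|\bR\setminus\bS|\le|D\cap\bS|+\frac{\opt}{p}.
\]
An element enters $V$ only once, so the sets $D$ of the $p$ phases are disjoint,
and some phase has $|D\cap\bS|\le\opt/p$. In that phase
$|\bR|\ge(1-2/p)\opt\ge(1-\eps)\opt$.

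It remains to bound the running time. By Lemma~\ref{lem:short}, the executions
form a tree of depth $kp$ in which every node has at most $N$ children, so there
are at most $2N^{kp}$ nodes. Each child is produced by one round of
Definition~\ref{def:list}. A round takes $O(n)$ time: find $R$, mark the
elements of $R\cap V$, and test~\eqref{eq:test} by counting the marked elements
in each remaining set. Updating $V$ and evaluating a candidate take $O(kn)$ time
per node. The total is $O(kN^{kp}n)$, and
$N^{kp}=(4d^2k^2p^4+1)^{dkp}=(2kd/\eps)^{O(kd/\eps)}$.
\end{proof}

\section{Extensions}

The same proof covers the other settings that appear in~\cite{BKL}.

\begin{itemize}
\item \emph{Few traces.} The linear-time bound of~\cite{BKL} assumes a subsystem
oracle of dimension $d$, which entails that there are at most $C|A|^d$ traces on
every nonempty set $A$, for a constant $C\ge1$. This is at most
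$(|A|+1)^{d'}$ with $d'=d+\lceil\log_2C\rceil$, which is all that
Lemma~\ref{lem:short} uses. So Theorem~\ref{thm:main} holds for such inputs with
$d'$ in place of $d$, and the oracle is never called.

\item \emph{Weights.} If the elements have non-negative weights, measure subsets
of $U$ by weight in Definition~\ref{def:list} and in the analysis, and draw the
$s$ sample points of Lemma~\ref{lem:short} with probability proportional to
weight. The time bound then counts arithmetic operations.

\item \emph{Separate families.} Suppose that the $i$th set of a solution must
come from its own nonempty family $\cR_i$ of VC-dimension at most $d$. In step
$i$ of each phase, build the shortlist from $\cR_i$. Every candidate is then
feasible, and the proof applies with $\opt$ the constrained optimum and $n$ the
total size of the families.
\end{itemize}

\section{Open Questions}

Our argument suggests two questions that it does not answer.
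\begin{itemize}
\item The search tree has depth $O(k/\eps)$, and the logarithmic factor in the
exponent comes from its branching. For fixed $d$, is time
$2^{O(k/\eps)}\poly(n)$ achievable?
\item When every element lies in two sets, the $O(k/\eps)$ largest sets already
contain a $(1-\eps)$-approximate solution~\cite{Man}. For fixed $d$ and $\eps$,
can a subfamily of $\poly(k)$ sets with this property be found in polynomial
time?
\end{itemize}

\end{document}
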